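\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Wone}{W_{1,\mathrm{HAR}}}
\newcommand{\Wtwo}{W_{2,\mathrm{HAR}}}
\newcommand{\diag}{\operatorname{diag}}

\title{\bf Sharp Fixed-$K$ Two-Sample Inference\\ under Unequal Long-Run Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that series HAR two-sample inference with a fixed number $K$ of basis functions does not require equal long-run variances. Our test multiplies each sample's variance estimator by its own Hotelling critical value and rejects when the resulting Wald form exceeds one. It is asymptotically valid in every dimension, at every level, for any number of samples and for arbitrary long-run variance matrices, whether the $K$'s are fixed or growing. Each $K$ must be at least the number of restrictions. This condition cannot be relaxed, and no weight can be lowered. The results rest on a comparison inequality for sums of Wishart matrices. It extends the scalar bounds of Hsu and Banerjee to the multivariate Behrens--Fisher problem with unrestricted covariances and gives the exact size of the Wald test in that problem. We also prove that the Welch-type approximation and the series HAR wild bootstrap can over-reject by an arbitrarily large factor when $K$ is fixed.
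\end{abstract}

\section{Introduction}

This paper develops tests for comparing the mean vectors of time series whose long-run variances (LRVs) differ and are estimated with few degrees of freedom. Series heteroskedasticity and autocorrelation robust (HAR) methods estimate an LRV from $K$ low-frequency projections of the data \citep{Phillips2005,Mueller2007,Sun2013}. Persistent data call for a small $K$, and the sampling error of the estimator then matters. Fixed-$K$ asymptotics account for this error and, with one sample, lead to standard $t$- and $F$-tests.

\citet{HK2025} (hereafter HK) bring this approach to two samples. Their fixed-$K$ result, Theorem 1, assumes equal LRVs. With unequal LRVs the limit of their Wald statistic depends on nuisance parameters. For that case they justify a chi-square test and a series HAR wild bootstrap (SHAR-WB) by letting $K_1,K_2\to\infty$ (their Theorems 2 and 4). They also propose a moment-matching approximation (HAR-$F$), which carries no size guarantee. We remove both the equality of LRVs and the divergence of $K_1$ and $K_2$.

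First, we solve the Gaussian problem that arises in the limit. We find the exact worst-case null rejection probability of every Wald test that uses a fixed weighted sum of the samples' variance estimators. The answer is the largest of the corresponding one-sample rejection probabilities. Hence the smallest valid weights are the one-sample Hotelling critical values.

Second, we prove that the resulting series HAR test is asymptotically valid along every sequence with $K_j\ge p$ and $K_j/T_j\to0$, where $p$ is the number of restrictions and $T_j$ is the size of sample $j$. When all $K_j$ diverge, it has the same local power as the chi-square test. As a by-product, HK's own statistic yields a valid $F$-test with $p$ and $\min(K_1,K_2)-p+1$ degrees of freedom. We allow any number of samples, which also lets us compare two correlated series observed over partly overlapping periods.

Third, we show that HAR-$F$ and SHAR-WB do not share this guarantee. In particular, HK's bootstrap theorem cannot be extended to fixed $K$.

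Our results are closely related to work on the Behrens--Fisher problem. For a scalar mean, the validity of $t$ critical values with the smaller degrees of freedom is due to \citet{Hsu1938}; see also \citet{Hajek1957}, \citet{MB1966} and, for recent optimality results, \citet{WL2026}. The idea of weighting each variance by its own critical value is due, again in the scalar case, to \citet{Banerjee1960}; see also \citet{MGR1960}. For vectors, \citet{EO1972} prove the analogue of Hsu's bound when $p=2$ and the covariance matrices are proportional. \citet{QZ2018} state it for all $p$ under proportionality and leave unrestricted covariances as an open problem. Theorem \ref{thm:gauss} proves the upper bound in that problem, as a consequence of the stronger Banerjee-type bound. Section \ref{app:compare} gives a closer comparison.

Two other approaches control size with different statistics. The cluster-based test of \citet{IM2016} applies to a scalar parameter. The device of \citet{Scheffe1943} and \citet{Bennett1951}, applied to the projections, would pair them across samples and produce a pivotal statistic. However, it discards the unpaired projections, and its outcome depends on the pairing and on the signs of the basis functions. Our test depends only on the sample means and the LRV estimators.

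Section \ref{sec:setup} describes the setting and the existing tests. Section \ref{sec:main} presents the main results. Section \ref{sec:fail} studies HAR-$F$ and SHAR-WB under fixed $K$, Section \ref{sec:illus} gives two illustrations, and Section \ref{sec:concl} concludes. Proofs are collected in Section \ref{sec:app}.

\section{Setup and Existing Tests}\label{sec:setup}

We observe $m\ge2$ time series,
\[
Y_{jt}=\mu_j+u_{jt}\in\mathbb R^{p_j},\qquad t=1,\dots,T_j,\quad j=1,\dots,m.
\]
Let $R_j$ be known $p\times p_j$ matrices such that $(R_1,\dots,R_m)$ has rank $p$. The null hypothesis is
\[
H_0:\Delta=\Delta_0,\qquad\text{where }\Delta=\sum_{j=1}^mR_j\mu_j,
\]
and we estimate $\Delta$ by $\hat\Delta=\sum_jR_j\bar Y_j$. The \emph{two-sample problem} of HK is the case $m=2$, $R_1=I_p$, $R_2=-I_p$. Difference-in-differences contrasts and the equality of several mean vectors are also covered.

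Given basis functions $\phi_1,\phi_2,\dots$, the series HAR estimator of the LRV $\Omega_j$ is
\[
\hat\Omega_j=\frac1{K_j}\sum_{\ell=1}^{K_j}\hat z_{j,\ell}\hat z_{j,\ell}',\qquad
\hat z_{j,\ell}=\frac1{\sqrt{T_j}}\sum_{t=1}^{T_j}\phi_\ell\Big(\frac t{T_j}\Big)(Y_{jt}-\bar Y_j).
\]
Put $V_j=R_j\Omega_jR_j'/T_j$, $V=\sum_jV_j$, $\hat V_j=R_j\hat\Omega_jR_j'/T_j$ and $K_{\min}=\min_jK_j$. For positive weights $w=(w_1,\dots,w_m)$, define
\[
W(w)=(\hat\Delta-\Delta_0)'\Big(\sum_{j=1}^mw_j\hat V_j\Big)^{-1}(\hat\Delta-\Delta_0),
\]
with $W(w)=\infty$ if the inverse does not exist. HK's statistic is $\Wone=W(1,\dots,1)$.

We write $A\preceq B$ if $B-A$ is positive semidefinite, and $\mathcal W(\Sigma,K)$ for the Wishart law with scale matrix $\Sigma$ and $K$ degrees of freedom. For $K\ge p$, Hotelling's $T^2(p,K)$ is distributed as $K\chi^2(p)/\chi^2(K-p+1)$ with independent numerator and denominator. We set $T^2(p,\infty)=\chi^2(p)$. For $\alpha\in(0,1)$, the upper $\alpha$ quantiles are
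\[
c_\alpha(K)=\frac{pK}{K-p+1}F_{1-\alpha}(p,K-p+1),\qquad c_\alpha(\infty)=\chi^2_{1-\alpha}(p),
\]
and $c_\alpha(K)$ decreases to $c_\alpha(\infty)$ as $K$ grows.\footnote{Write the beta variable $(1+T^2(p,K)/K)^{-1}$ as a product of $p$ independent beta variables. This shows that $T^2(p,K)$ has the law of $\sum_{i=1}^p\frac{Kt_i^2}{K-i+1}\prod_{k<i}\big(1+\frac{t_k^2}{K-k+1}\big)$ with independent $t_i\sim t(K-i+1)$. Each $t_i^2$ is stochastically decreasing in $K$, and no coefficient increases with $K$.}

HK's three tests for unequal LRVs all use $\Wone$. The chi-square test compares it with $c_\alpha(\infty)$. HAR-$F$ compares it with $c_\alpha(\hat K_{\mathrm{adf}})$, where $\hat K_{\mathrm{adf}}$ is an estimated number of degrees of freedom in the manner of \citet{Welch1947}. SHAR-WB compares it with a bootstrap quantile.

\section{Series HAR Tests with Unequal LRVs}\label{sec:main}

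We propose to reject $H_0$ at level $\alpha$ when
\begin{equation}\label{eq:test}
\Wtwo:=(\hat\Delta-\Delta_0)'\Big(\sum_{j=1}^mc_\alpha(K_j)\hat V_j\Big)^{-1}(\hat\Delta-\Delta_0)>1 .
\end{equation}
In the two-sample problem the matrix being inverted is $c_\alpha(K_1)\hat\Omega_1/T_1+c_\alpha(K_2)\hat\Omega_2/T_2$. Only $F$ quantiles are needed. The values of $\Delta_0$ that are not rejected form a confidence ellipsoid, and the $p$-value is the $\alpha$ at which $\Wtwo=1$.

\subsection{The Gaussian Limit Problem}

Let $V_1,\dots,V_m$ be arbitrary positive semidefinite $p\times p$ matrices whose sum $V$ is nonsingular. Consider independent
\begin{equation}\label{eq:model}
Z\sim N(\delta,V),\qquad S_j\sim\mathcal W(V_j,K_j)/K_j,\quad j=1,\dots,m,
\end{equation}
where $S_j=V_j$ if $K_j=\infty$. If $K_j\ge p$, then $S_j$ and $V_j$ have the same range almost surely. When this holds for all $j$, every positively weighted sum of the $S_j$ is therefore nonsingular.

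\begin{theorem}\label{thm:gauss}
In model \eqref{eq:model}, let $K_j\in\{p,p+1,\dots\}\cup\{\infty\}$ for every $j$.
\begin{enumerate}
\item[(i)] For every $\alpha\in(0,1)$ and $\delta\in\mathbb R^p$,
\[
P\bigg(Z'\Big(\sum_{j=1}^mc_\alpha(K_j)S_j\Big)^{-1}Z>1\bigg)\le P\big(Z'V^{-1}Z>c_\alpha(\infty)\big).
\]
In particular, the left side is at most $\alpha$ when $\delta=0$.
\item[(ii)] If $\delta=0$, then for all positive $w_1,\dots,w_m$,
\[
\sup_{V_1,\dots,V_m}P\bigg(Z'\Big(\sum_{j=1}^mw_jS_j\Big)^{-1}Z>1\bigg)=\max_{1\le j\le m}P\big(T^2(p,K_j)>w_j\big).
\]
The supremum is unchanged if all $V_j$ are required to be positive definite.
\end{enumerate}
\end{theorem}

The matrices $V_j$ need not be proportional, and they need not commute. Equal weights in (ii) give the multivariate form of Hsu's bound:
\begin{equation}\label{eq:hsu}
\sup_{V_1,\dots,V_m}P\Big(Z'(S_1+\dots+S_m)^{-1}Z>c\Big)=P\big(T^2(p,K_{\min})>c\big)\qquad\text{for every }c>0.
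\end{equation}

The proof, given in Section \ref{sec:app}, replaces each random matrix $c_\alpha(K_j)S_j$ in turn by the constant matrix $c_\alpha(\infty)V_j$. The main step, Lemma \ref{lem:replace}, shows that this can only raise the rejection probability, whatever the other samples contribute.

\begin{remark}
For independent i.i.d.\ normal samples, \eqref{eq:model} holds exactly, with sample covariance matrices in place of $\hat\Omega_j$ and with $K_j=T_j-1$. Theorem \ref{thm:gauss} is then a finite-sample result for the multivariate Behrens--Fisher problem and for any linear hypothesis on several normal means with unequal covariances.
\end{remark}

\subsection{Validity under Fixed and Increasing $K$}

Limits are taken along a sequence on which every $T_j\to\infty$ and the dimensions are fixed. The quantities $K_j$, $R_j$, $\mu_j$ and $\Delta_0$ may change along the sequence, and the ratios $T_i/T_j$ are unrestricted.

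\begin{assumption}\label{as:basis}
The $\phi_\ell$ are distinct members of $\{\sqrt2\cos(2\pi kx),\sqrt2\sin(2\pi kx):k=1,2,\dots\}$, and the frequency $k$ of $\phi_\ell$ is at most $\ell$. Moreover, $K_j/T_j\to0$ for every $j$.
\end{assumption}

\begin{assumption}\label{as:fclt}
Jointly in $j$, the processes $T_j^{-1/2}\sum_{t\le rT_j}u_{jt}$, $r\in[0,1]$, converge weakly to $\Omega_j^{1/2}\mathbb B_j(r)$. The $\Omega_j$ are positive definite, and the $\mathbb B_j$ are independent standard Brownian motions.
\end{assumption}

\begin{assumption}\label{as:cum}
For each $j$ such that $K_j$ is unbounded, $\{u_{jt}\}$ is a stretch of a fixed mean-zero, fourth-order stationary process. Its autocovariances $\Gamma_j(h)$ and its fourth-order cumulants are absolutely summable, and $\Omega_j=\sum_h\Gamma_j(h)$.
\end{assumption}

Assumption \ref{as:basis} includes the basis that HK use. Assumption \ref{as:fclt} asks only for asymptotic independence across samples. Assumption \ref{as:cum} is vacuous when all $K_j$ are bounded, and otherwise it relaxes HK's condition $\sum_h|h|^3\|\Gamma_j(h)\|<\infty$.

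\begin{theorem}\label{thm:har}
Let Assumptions \ref{as:basis}--\ref{as:cum} hold, let $K_{\min}\ge p$, and fix $\alpha\in(0,1)$. Write $\delta_T=V^{-1/2}(\Delta-\Delta_0)$.
\begin{enumerate}
\item[(i)] Under $H_0$,
\[
\limsup P\big(\Wone>c_\alpha(K_{\min})\big)\le\limsup P(\Wtwo>1)\le\alpha .
\]
\item[(ii)] Under $H_0$, if $V^{-1/2}V_jV^{-1/2}\to I_p$ for some $j$, then $P(\Wtwo>1)\to\alpha$.
\item[(iii)] If $K_{\min}\to\infty$ and $\delta_T\to\delta$, then $P(\Wtwo>1)\to P\big(\|N(\delta,I_p)\|^2>c_\alpha(\infty)\big)$.
\item[(iv)] If $\|\delta_T\|\to\infty$, then $P(\Wtwo>1)\to1$.
\end{enumerate}
\end{theorem}

See Section \ref{sec:app} for the proof. Part (i) covers fixed $K$, increasing $K$, and mixtures of the two. Part (iii) shows that nothing is lost to first order in the regime where HK's tests are justified.

\begin{remark}
The theorem also holds for data-driven $\hat K_j\ge p$ with $\hat K_j/K_j\to^P1$. Along a subsequence on which $K_j$ is constant, $\hat K_j=K_j$ with probability tending to one. Along a subsequence on which $K_j\to\infty$, the matrix $\sum_{\ell\le\hat K_j}\hat z_{j,\ell}\hat z_{j,\ell}'$ lies, with probability tending to one, between the sums with $\lfloor(1-\epsilon)K_j\rfloor$ and $\lceil(1+\epsilon)K_j\rceil$ terms. In both cases Lemma \ref{lem:limit} below continues to hold.
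\end{remark}

\subsection{Sharpness}

The next result gives the worst-case asymptotic size of every test of the form $W(w)>1$.

\begin{theorem}\label{thm:sharp}
Consider the two-sample problem under Assumptions \ref{as:basis} and \ref{as:fclt}. Let $K_1$ and $K_2$ be fixed with $K_1+K_2\ge p$, and let $T_2/T_1\to\rho\in(0,\infty)$. Then, under $H_0$, for all $w_1,w_2>0$,
\[
\sup_{\Omega_1,\Omega_2}\lim P\big(W(w)>1\big)=
\begin{cases}
\max_{j}P\big(T^2(p,K_j)>w_j\big)&\text{if }K_{\min}\ge p,\\
1&\text{if }K_{\min}<p.
\end{cases}
\]
\end{theorem}

The proof is in Section \ref{sec:app}. Thus the test $W(w)>1$ has asymptotic level $\alpha$ for all LRVs if and only if $K_j\ge p$ and $w_j\ge c_\alpha(K_j)$ for both $j$. The rejection region \eqref{eq:test} contains that of every valid test in this class. Likewise, $c_\alpha(K_{\min})$ is the smallest valid constant critical value for $\Wone$.

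The second case is relevant in practice. HK impose the floor $K_j\ge\lceil(p+1)/2\rceil$, and their joint working-from-home test has $p=4$ and $K_1=K_2=3$. The statistic is well defined there, but no constant critical value controls its size over all LRVs.

\section{HAR-$F$ and SHAR-WB under Fixed $K$}\label{sec:fail}

HAR-$F$ and SHAR-WB use random critical values, so Theorem \ref{thm:sharp} does not apply to them. We examine them in the two-sample problem with $p=1$ and $T_1=T_2=T$. As implemented by HK, HAR-$F$ then uses
\begin{equation}\label{eq:adf}
\hat K_{\mathrm{adf}}=\frac{(\hat\Omega_1+\hat\Omega_2)^2}{\hat\Omega_1^2/K_1+\hat\Omega_2^2/K_2}.
\end{equation}
SHAR-WB imposes $H_0$ and recomputes $\Wone$ from the errors $u_{jt}^*=(Y_{jt}-\bar Y_j)\eta_{jt}$, where
\[
\eta_{jt}=\frac1{\sqrt{K_j^*}}\sum_{\ell=1}^{K_j^*}\big\{v_{j,1\ell}\cos(2\pi\ell t/T)+v_{j,2\ell}\sin(2\pi\ell t/T)\big\}.
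\]
It rejects when $\Wone$ exceeds the conditional upper $\alpha$ quantile of the recomputed statistic. We take the multipliers $v_{j,r\ell}$ to be i.i.d.\ $N(0,1)$ and, as in HK, $\phi_1(x)=\sqrt2\cos(2\pi x)$.

\begin{theorem}\label{thm:fail}
In this setting, let Assumptions \ref{as:basis} and \ref{as:fclt} and $H_0$ hold.
\begin{enumerate}
\item[(i)] Fix $K_1$, $K_2$ and $\kappa\in(K_{\min},K_1+K_2)$. There is $C>0$ such that, for all $\alpha\in(0,1)$,
\[
\sup_{\Omega_1,\Omega_2}\lim_{T\to\infty}P(\text{HAR-}F\text{ rejects at level }\alpha)\ge C\alpha^{K_{\min}/\kappa}.
\]
\item[(ii)] Let $K_j=K_j^*=1$, and let the samples be independent with $u_{jt}$ i.i.d.\ $N(0,\Omega_j)$. There is $C>0$ such that, for all $\alpha\in(0,1)$,
\[
\sup_{\Omega_1,\Omega_2}\lim_{T\to\infty}P(\text{SHAR-WB rejects at level }\alpha)\ge C\alpha\log(1/\alpha).
\]
\end{enumerate}
In both cases the ratio of worst-case size to nominal level tends to infinity as $\alpha\to0$.
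\end{theorem}

The proof is in Section \ref{sec:app}. The theorem is consistent with HK's results, which do not assert fixed-$K$ validity for either procedure. It rules out a guarantee like Theorem \ref{thm:har}(i), but it does not measure the distortion at any particular level such as $5\%$.

\section{Illustrations}\label{sec:illus}

\subsection{Two restrictions}

For $p=2$ we have $P(T^2(2,K)>c)=(1+c/K)^{-(K-1)/2}$, so the bounds can be evaluated in closed form. Take $\alpha=0.05$, $K_1=5$ and $K_2=21$. The chi-square test uses the critical value $5.99$, and its worst-case asymptotic size is $20.7\%$. The smallest valid constant critical value for $\Wone$ is $17.36$. Test \eqref{eq:test} applies this weight to the first sample only and gives the second the weight $7.33$.

The test can be conservative away from the least favorable configurations. If $V_1=V_2$ and $K_1=K_2=K$, its limiting null rejection probability is $P(T^2(2,2K)>c_\alpha(K))$. This equals $1.1\%$ for $K=5$ and $3.7\%$ for $K=21$.

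\subsection{Correlated series with overlapping samples}

Let $(X_{1t}',X_{2t}')'$ be a stationary $2p$-dimensional process that satisfies a functional CLT with a nonsingular LRV. Split calendar time into three consecutive periods whose lengths $T_1,T_2,T_3$ are of the same order. Suppose that $X_1$ is observed in the first two periods and $X_2$ in the last two. The two sample means are in general correlated, which HK's framework excludes.

Take $Y_1=X_1$ in the first period, $Y_2=(X_1',X_2')'$ in the second and $Y_3=X_2$ in the third, and set
\[
R_1=\frac{T_1}{T_1+T_2}I_p,\qquad
R_2=\Big(\frac{T_2}{T_1+T_2}I_p,\ -\frac{T_2}{T_2+T_3}I_p\Big),\qquad
R_3=-\frac{T_3}{T_2+T_3}I_p .
\]
Then $\Delta=EX_{1t}-EX_{2t}$ and $\hat\Delta=\bar X_1-\bar X_2$. Assumption \ref{as:fclt} holds because Brownian increments over disjoint intervals are independent. Theorem \ref{thm:har} with $m=3$ therefore gives a valid fixed-$K$ test without independence between the two series.

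\section{Conclusion}\label{sec:concl}

Fixed-$K$ series HAR inference extends to unequal LRVs, in any dimension, once each variance estimator is weighted by its own Hotelling critical value. These weights are the smallest that control size, and the same test remains valid when $K$ grows.

Our optimality statement concerns Wald tests with nonrandom weights. It leaves open whether a data-dependent critical value can reduce the conservativeness near $V_1=V_2$ while provably keeping the level. The time-series results are asymptotic under weak dependence and do not address the bias of the LRV estimator near a unit root.

\section{Appendix}\label{sec:app}

\subsection{Comparison with \citet{EO1972} and \citet{QZ2018}}\label{app:compare}

Both papers take $m=2$, equal weights and $V_2$ proportional to $V_1$. The matrix $S_1+S_2$ is then a weighted sum of exchangeable matrices, which permits a majorization argument. They also consider the stochastic lower bound $T^2(p,K_1+K_2)$, which plays no role in size control and which we do not study.

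To pass from $p=2$ to general $p$, \citet[Lemma 2 of the arXiv version]{QZ2018} assert that $S\mapsto P(Z'S^{-1}Z\le1)$ is concave for $Z\sim N(0,I_p)$. This fails for $p\ge3$. At $S=sI_p$ the function equals $P(\chi^2(p)\le s)$, which is strictly convex for $0<s<p-2$. Our argument uses neither concavity nor exchangeability, so \eqref{eq:hsu} also supplies a proof of the upper bound that they state.

\subsection{Mathematical derivations}

We use three lemmas. The first is the comparison behind Theorem \ref{thm:gauss}.

\begin{lemma}\label{lem:replace}
Let $K\ge p$ be finite, and let $G\sim\mathcal W(I_p,K)$ and $Z\sim N(y,I_p)$ be independent. For every $y\in\mathbb R^p$, $A\succeq0$ and $\alpha\in(0,1)$,
\[
P\Big(ZZ'\preceq A+\frac{c_\alpha(K)}KG\Big)\ge P\big(ZZ'\preceq A+c_\alpha(\infty)I_p\big).
\]
\end{lemma}

The matrix $A-ZZ'$ has at most one negative eigenvalue. The second lemma controls the probability that adding a Wishart matrix removes it. What matters is that one constant serves in both inequalities.

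\begin{lemma}\label{lem:schur}
Let $G\sim\mathcal W(I_p,K)$ with $K\ge p$, let $\nu=K-p+1$, and let $\xi\sim\chi^2(\nu)$. For a $(p-1)\times(p-1)$ matrix $M\succeq0$ and $\tau>0$, define
\[
\Pi_M(\tau)=P\big(G+\diag(-\tau,M)\succeq0\big),\qquad h_M(\tau)=\det(I_{p-1}+M/\tau)^{1/2},
\]
where an empty determinant equals one. There is $\Lambda\in(0,\infty)$, not depending on $\tau$, such that for all $\tau>0$,
\begin{align}
h_M(\tau)\,\Pi_M(\tau)&\ge\Lambda\,P(\xi\ge\tau),\label{eq:upper}\\
h_M(\tau)\,\{1-\Pi_M(\tau)\}&\le\Lambda\,P(\xi<\tau).\label{eq:lower}
\end{align}
\end{lemma}

The third lemma records the series HAR limits in the form we need. It follows standard lines; compare \citet{Sun2013} and HK.

\begin{lemma}\label{lem:limit}
Let Assumptions \ref{as:basis}--\ref{as:cum} hold, and suppose that each $K_j$ either is constant or tends to infinity. Put $\zeta_j=\sqrt{T_j}\,\Omega_j^{-1/2}\bar u_j$ and $\tilde\Omega_j=\Omega_j^{-1/2}\hat\Omega_j\Omega_j^{-1/2}$. Then
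\[
(\zeta_j,\tilde\Omega_j)_{j\le m}\to^d(N_j,U_j)_{j\le m},
\]
where all $2m$ limits are independent and $N_j\sim N(0,I_{p_j})$. Here $U_j\sim\mathcal W(I_{p_j},K_j)/K_j$ if $K_j$ is constant, and $U_j=I_{p_j}$ if $K_j\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
For positive definite $S$, the inequality $z'S^{-1}z\le1$ is equivalent to $zz'\preceq S$.

For (i), first let all $V_j$ be positive definite. Define
\[
\pi_k=P\Big(ZZ'\preceq\sum_{j\le k}c_\alpha(\infty)V_j+\sum_{j>k}c_\alpha(K_j)S_j\Big),\qquad k=0,\dots,m.
\]
The claim is $\pi_0\ge\pi_m$, so it suffices to show $\pi_{k-1}\ge\pi_k$. This is an equality if $K_k=\infty$. Otherwise write $Z=Z_k+Z_{-k}$, where $Z_k\sim N(0,V_k)$ and $Z_{-k}\sim N(\delta,V-V_k)$ are independent of each other and of the $S_j$. Condition on $Z_{-k}$ and on $S_j$ for $j>k$. Lemma \ref{lem:replace} applies to $V_k^{-1/2}Z$ with
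\begin{gather*}
G=K_kV_k^{-1/2}S_kV_k^{-1/2},\qquad y=V_k^{-1/2}Z_{-k},\\
A=V_k^{-1/2}\Big(\sum_{j<k}c_\alpha(\infty)V_j+\sum_{j>k}c_\alpha(K_j)S_j\Big)V_k^{-1/2}.
\end{gather*}
Taking expectations gives $\pi_{k-1}\ge\pi_k$.

For general $V_j$, represent $Z=\delta+V^{1/2}N$ and $S_j=V_j^{1/2}U_jV_j^{1/2}$ with $N\sim N(0,I_p)$ and $U_j\sim\mathcal W(I_p,K_j)/K_j$. Replace each $V_j$ by $V_j+\epsilon I_p$ and let $\epsilon\downarrow0$. Both quadratic forms in (i) converge almost surely, and their limits have no atoms. The inequality therefore passes to the limit.

For (ii), let $\alpha$ be the maximum on the right side. Then $w_j\ge c_\alpha(K_j)$ for all $j$, so (i) bounds the left side by $\alpha$. Conversely, take $V_j=I_p$ and $V_i=\epsilon I_p$ for $i\ne j$. As $\epsilon\downarrow0$, the quadratic form converges in distribution to $T^2(p,K_j)/w_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:har}]
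Let $B_j=V^{-1/2}R_j\Omega_j^{1/2}/\sqrt{T_j}$, so that $\sum_jB_jB_j'=I_p$. Then
\begin{equation}\label{eq:norm}
W(w)=\Big(\delta_T+\sum_jB_j\zeta_j\Big)'\Big(\sum_jw_jB_j\tilde\Omega_jB_j'\Big)^{-1}\Big(\delta_T+\sum_jB_j\zeta_j\Big).
\end{equation}
Every subsequence has a further subsequence on which each $B_j$ converges to some $\bar B_j$ and each $K_j$ converges to some $\bar K_j\in\{p,p+1,\dots\}\cup\{\infty\}$. It suffices to prove the claims along such a subsequence.

We have $c_\alpha(K_j)\to c_\alpha(\bar K_j)$. If $\delta_T\to\delta$, Lemma \ref{lem:limit} and the continuous mapping theorem give
\[
\Wtwo\to^dZ'\Big(\sum_jc_\alpha(\bar K_j)S_j\Big)^{-1}Z,
\]
where $Z=\delta+\sum_j\bar B_jN_j$ and $S_j=\bar B_jU_j\bar B_j'$. These follow model \eqref{eq:model} with degrees of freedom $\bar K_j$ and variance matrices $\bar B_j\bar B_j'$, which sum to $I_p$. The limit has no atoms, so the rejection probabilities converge.

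Theorem \ref{thm:gauss}(i) with $\delta=0$ gives the second inequality in (i). The first holds because $c_\alpha(K_j)\le c_\alpha(K_{\min})$ implies $\Wtwo\ge\Wone/c_\alpha(K_{\min})$. In case (ii), $\bar B_i=0$ for $i\ne j$, and the limit is $T^2(p,\bar K_j)/c_\alpha(\bar K_j)$. In case (iii), the limit is $\|Z\|^2/c_\alpha(\infty)$. In case (iv), the outer vectors in \eqref{eq:norm} diverge in norm while the matrix being inverted is $O_P(1)$, so $\Wtwo\to^P\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Lemma \ref{lem:limit}, $W(w)\to^dZ'(w_1S_1+w_2S_2)^{-1}Z$ in model \eqref{eq:model} with $\delta=0$, $V_1=\Omega_1$ and $V_2=\Omega_2/\rho$. The inverse exists almost surely because $K_1+K_2\ge p$. If $K_{\min}\ge p$, the result is Theorem \ref{thm:gauss}(ii).

Suppose instead that $K_1<p$; the case $K_2<p$ is symmetric. Take $V_1=I_p$ and $V_2=\epsilon I_p$, so that $S_1=U_1$, $S_2=\epsilon U_2$ and $Z=\sqrt{1+\epsilon}\,N$. Let $e$ be a unit vector in the kernel of $U_1$, chosen as a measurable function of $U_1$. By the Cauchy--Schwarz inequality,
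\[
Z'(w_1S_1+w_2S_2)^{-1}Z\ge\frac{(e'N)^2}{\epsilon\,w_2\,e'U_2e},
\]
which tends to infinity almost surely as $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Below, $C_1,C_2,C_3$ are positive constants that do not depend on $\alpha$.

For (i), assume $K_1=K_{\min}$, and take $\Omega_1=1$ and $\Omega_2=\epsilon:=\alpha^{2/\kappa}$. In the limit, $\hat\Omega_1$ and $\hat\Omega_2$ become $s_1\sim\chi^2(K_1)/K_1$ and $s_2\sim\epsilon\chi^2(K_2)/K_2$. The statistic becomes $(1+\epsilon)N^2/(s_1+s_2)$, where $N\sim N(0,1)$, $s_1$ and $s_2$ are independent.

The function in \eqref{eq:adf} is continuous and homogeneous of degree zero, and it equals $K_1+K_2$ at the point $(K_1,K_2)$. It is therefore at least $\kappa$ on a compact rectangle $J\subset(0,\infty)^2$ with that point in its interior. By the form of the chi-square density near zero, the event $(s_1,s_2)\in\epsilon J$ has probability at least $C_1\epsilon^{K_1/2}$. On this event the statistic is at least $C_2N^2/\epsilon$. The critical value is at most the upper $\alpha$ quantile of $t(\kappa)^2$, which is at most $C_3\alpha^{-2/\kappa}=C_3/\epsilon$. The limiting rejection probability is thus at least $C_1\alpha^{K_1/\kappa}P(N^2>C_3/C_2)$.

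For (ii), take $\Omega_1=1$ and $T\ge5$. Define
\[
a_0=\sqrt T\,\bar u_1,\qquad
d_k=\sqrt{\frac2T}\sum_{t=1}^Tu_{1t}\big(\cos(2\pi kt/T),\ \sin(2\pi kt/T)\big)',\quad k=1,2.
\]
These five coordinates are i.i.d.\ $N(0,1)$, and $\hat z_{1,1}$ is the first coordinate of $d_1$. Let $v=(v_{1,11},v_{1,21})'$. Since the residuals sum to zero, the double-angle formulas give the bootstrap mean and projection as
\[
\sqrt T\,\bar u_1^*=d_1'v/\sqrt2,\qquad\hat z_{1,1}^*=d_2'v/2 .
\]
The same formulas, with independent variables and a factor $\Omega_2^{1/2}$, hold for the second sample. Hence the rejection probability does not depend on $T$.

Let $\psi$ be the polar angle of $d_1$, and let $\varphi$ be the angle from $d_2$ to $d_1$. As $\Omega_2\downarrow0$, the square roots of the original and bootstrap statistics converge almost surely to
\[
\frac{|a_0|}{\|d_1\|\,|\cos\psi|}\qquad\text{and}\qquad
\sqrt2\,\frac{|d_1'v|}{|d_2'v|}=\sqrt2\,\frac{\|d_1\|}{\|d_2\|}\,|\cos\varphi+\mathcal C\sin\varphi|,
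\]
where $\mathcal C$ is standard Cauchy given the data. The second limit has a continuous conditional distribution function that is strictly increasing on $(0,\infty)$, so the bootstrap quantiles converge too. Since $\cot(\pi\alpha/2)\le1/\alpha$, its upper $\alpha$ quantile is at most $\sqrt2\,(\|d_1\|/\|d_2\|)(1+|\sin\varphi|/\alpha)$. By Fatou's lemma, the supremum in (ii) is at least
\[
P\Big(|\cos\psi|<\frac{\Xi}{1+|\sin\varphi|/\alpha}\Big),\qquad
\Xi=\min\Big\{1,\frac{|a_0|\,\|d_2\|}{\sqrt2\,\|d_1\|^2}\Big\}.
\]
The variables $\Xi$, $\psi$ and $\varphi$ are independent, and the angles are uniform. Because $P(|\cos\psi|<x)\ge2x/\pi$ for $x\in[0,1]$, the last probability is at least
\[
\frac4{\pi^2}E(\Xi)\int_0^{\pi/2}\frac{d\varphi}{1+\varphi/\alpha}
=\frac4{\pi^2}E(\Xi)\,\alpha\log\Big(1+\frac\pi{2\alpha}\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:replace}]
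By orthogonal invariance, take $A=\diag(a_1,\dots,a_p)$. Write $\gamma=c_\alpha(K)/K$, $c=c_\alpha(\infty)$ and $A_\tau=A+\tau I_p$. Let $g_k$ denote the $\chi^2(k)$ density, and let $\xi\sim\chi^2(K-p+1)$. Both events in the lemma occur when $ZZ'\preceq A$. We therefore only need to integrate over $\mathcal O=\{z:zz'\not\preceq A\}$.

\emph{Step 1: coordinates on $\mathcal O$.} For $\tau>0$ and a unit vector $\theta\in\mathbb R^p$, put $z=A_\tau^{1/2}\theta$ and $P_\theta=I_p-\theta\theta'$. Then
\begin{equation}\label{eq:factor}
A_\tau-zz'=A_\tau^{1/2}P_\theta A_\tau^{1/2}.
\end{equation}
This matrix is positive semidefinite and singular, so $\tau$ is the largest eigenvalue of $zz'-A$. Conversely, let $z\in\mathcal O$ and let $\tau>0$ be that eigenvalue. Then $0=\det(A_\tau-zz')=\det(A_\tau)(1-z'A_\tau^{-1}z)$, so $A_\tau^{-1/2}z$ is a unit vector. Thus $(\tau,\theta)\mapsto z$ is a bijection onto $\mathcal O$.

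Let $M=M(\theta)\succeq0$ be the matrix of the quadratic form $A$ restricted to $\theta^\perp$, in an orthonormal basis. Only its eigenvalues will matter. The matrix \eqref{eq:factor} has the same eigenvalues as $P_\theta A_\tau P_\theta$. Hence $A-zz'$ is orthogonally similar to $\diag(-\tau,M)$, and
\begin{equation}\label{eq:cond}
P(zz'\preceq A+\gamma G)-1\{zz'\preceq A+cI_p\}=\Pi_{M/\gamma}(\tau/\gamma)-1\{\tau\le c\}.
\end{equation}

\emph{Step 2: the density in these coordinates.} Cramer's rule gives
\begin{equation}\label{eq:cramer}
\frac{\det(M+\tau I_{p-1})}{\det A_\tau}=\theta'A_\tau^{-1}\theta=\sum_{i=1}^p\frac{\theta_i^2}{a_i+\tau}.
\end{equation}
Since $dz=A_\tau^{1/2}\big(d\theta+\frac12A_\tau^{-1}\theta\,d\tau\big)$, the Jacobian with respect to $d\tau$ and surface measure $d\theta$ is
\[
\tfrac12\det(A_\tau)^{1/2}\,\theta'A_\tau^{-1}\theta
=\tfrac12\,\tau^{p/2-1}h_M(\tau)\big(\tau\,\theta'A_\tau^{-1}\theta\big)^{1/2}.
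\]
For $p=1$, surface measure means counting measure on $\{-1,1\}$. Also $\|z\|^2=\theta'A\theta+\tau$, so the density of $Z$ at $z$ is a constant multiple of
\[
e^{-\theta'A\theta/2}\,e^{-\tau/2}\prod_{i=1}^p\exp\big(y_i\theta_i\sqrt{a_i+\tau}\big).
\]
By \eqref{eq:cramer}, the eigenvalues of $M$ do not depend on the signs of the $\theta_i$. Averaging over these signs replaces each exponential in the product by a hyperbolic cosine and leaves \eqref{eq:cond} and the Jacobian unchanged. The difference between the two probabilities in the lemma is therefore a positive multiple of $\int e^{-\theta'A\theta/2}I(\theta)\,d\theta$, where
\begin{align*}
I(\theta)&=\int_0^\infty h_M(\tau)\big[\Pi_{M/\gamma}(\tau/\gamma)-1\{\tau\le c\}\big]L_\theta(\tau)\,g_p(\tau)\,d\tau,\\
L_\theta(\tau)&=\Big(\sum_{i=1}^p\frac{\tau\,\theta_i^2}{a_i+\tau}\Big)^{1/2}\prod_{i=1}^p\cosh\big(y_i\theta_i\sqrt{a_i+\tau}\big).
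\end{align*}
The function $L_\theta$ is positive and nondecreasing. It grows at most exponentially in $\sqrt\tau$, so $L_\theta g_p$ is integrable.

\emph{Step 3: a single sign change.} Define $r(\tau)=P(\gamma\xi\ge\tau)-1\{\tau\le c\}$, and note that $h_{M/\gamma}(\tau/\gamma)=h_M(\tau)$. Apply Lemma \ref{lem:schur} to $M/\gamma$, using \eqref{eq:lower} for $\tau\le c$ and \eqref{eq:upper} for $\tau>c$. This gives $\Lambda_\theta>0$ such that
\[
h_M(\tau)\big[\Pi_{M/\gamma}(\tau/\gamma)-1\{\tau\le c\}\big]\ge\Lambda_\theta\,r(\tau)\qquad\text{for all }\tau>0 .
\]
By the definitions of $\gamma$ and $c$,
\[
\int_0^\infty r(\tau)g_p(\tau)\,d\tau=P\big(T^2(p,K)\le c_\alpha(K)\big)-P\big(\chi^2(p)\le c\big)=0 .
\]
We finish with the usual monotone likelihood ratio argument. Since $r\le0$ on $(0,c]$ and $r\ge0$ on $(c,\infty)$,
\[
I(\theta)\ge\Lambda_\theta\int_0^\infty r(\tau)\{L_\theta(\tau)-L_\theta(c)\}\,g_p(\tau)\,d\tau\ge0 .\qedhere
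\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:schur}]
If $p=1$, both statements are equalities with $\Lambda=1$. Let $p\ge2$, and let $g_\nu$ be the $\chi^2(\nu)$ density. For any real $q$, we set $x_+^q=x^q$ if $x>0$ and $x_+^q=0$ otherwise.

\emph{Step 1: the Schur complement.} Write $G$ as the Gram matrix of the rows of a $p\times K$ standard normal matrix with first row $x'$ and remaining rows $X$. Then $H=XX'\sim\mathcal W(I_{p-1},K)$, and $\Pi_M(\tau)=P(D\ge\tau)$ with
\[
D=x'x-x'X'(H+M)^{-1}Xx .
\]
Put $v=H^{-1/2}Xx$ and realize $\xi$ as $x'x-v'v$. Given $X$, we have $v\sim N(0,I_{p-1})$ and $\xi\sim\chi^2(\nu)$ independently. Hence $\xi$, $v$ and $H$ are independent. With $B=H^{-1/2}MH^{-1/2}$,
\[
D=\xi+Q,\qquad Q=v'\{I-(I+B)^{-1}\}v .
\]

\emph{Step 2: a change of measure.} Define
\[
\lambda=\det(I+B)^{1/2}=\Big(\frac{\det(H+M)}{\det H}\Big)^{1/2},\qquad\Lambda=E\lambda .
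\]
The density of $H$ times $(\det H)^{-1/2}$ is proportional to the $\mathcal W(I_{p-1},K-1)$ density, which exists because $K-1\ge p-1$. Thus $1\le\Lambda<\infty$.

Let $Y\sim N(0,M)$ be independent of $H$, and put $\tilde Q=Y'H^{-1}Y$. In the Gaussian integral over $v$, substitute $v=(I+B)^{1/2}\tilde v$. The Jacobian is $\lambda$, and we get $Q=\tilde v'B\tilde v$ and $\|v\|^2=\|\tilde v\|^2+\tilde v'B\tilde v$. For standard normal $\tilde v$, the form $\tilde v'B\tilde v$ has the same law as $\tilde Q$ given $H$, because $B$ and $M^{1/2}H^{-1}M^{1/2}$ have the same eigenvalues. Hence, for measurable $f\ge0$,
\[
Ef(Q)=E\big[\lambda\,e^{-\tilde Q/2}f(\tilde Q)\big].
\]
Taking $f(q)=g_\nu(\tau-q)$ shows that $D$ has density
\begin{equation}\label{eq:dens}
f_D(\tau)=g_\nu(\tau)\,E\big[\lambda\,(1-\tilde Q/\tau)_+^{\nu/2-1}\big].
\end{equation}
Next, $\tau^{-\nu/2}e^{\tau/2}P(\xi<\tau)$ is proportional to $\int_0^1u^{\nu/2-1}e^{\tau(1-u)/2}du$, which increases in $\tau$. It follows that $e^{-q/2}P(\xi<\tau-q)\le(1-q/\tau)_+^{\nu/2}P(\xi<\tau)$ for $q\ge0$. Taking $f(q)=P(\xi<\tau-q)$ gives
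\begin{equation}\label{eq:cdf}
P(D<\tau)\le P(\xi<\tau)\,E\big[\lambda\,(1-\tilde Q/\tau)_+^{\nu/2}\big].
\end{equation}

\emph{Step 3: bounds on the two expectations.} We claim that
\begin{equation}\label{eq:sandwich}
E\big[\lambda\,(1-\tilde Q/\tau)_+^{\nu/2}\big]\le\frac{\Lambda}{h_M(\tau)}\le E\big[\lambda\,(1-\tilde Q/\tau)_+^{\nu/2-1}\big].
\end{equation}
Condition on $Y$ and put $s=\|Y\|^2/\tau$. Choose an orthonormal basis in which $Y$ is a multiple of the first basis vector $e_1$, and partition $H$ and $M$ after their first row and column. Let $\eta=H_{11}-H_{12}H_{22}^{-1}H_{21}$, so that $\tilde Q/\tau=s/\eta$. By the partitioning property of the Wishart law \citep[Theorem 3.2.10]{Muirhead1982}, $\eta\sim\chi^2(\nu+1)$ is independent of $(H_{12},H_{22})$. It is thus independent of $H_0=H-\eta e_1e_1'\succeq0$. When $p=2$, the lower blocks are empty, $\eta=H$ and $H_0=0$.

We have $\det H=\eta\det H_{22}$ and $\det(H+M)=\det(H_0+M)+\eta\det(H_{22}+M_{22})$. Therefore
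\[
\lambda=\eta^{-1/2}\omega(\eta),\qquad\omega(\eta)=(b_0+b_1\eta)^{1/2},
\]
where $b_0\ge0$ and $b_1>0$ depend only on $(Y,H_0)$. The density of $\eta$ is $C_\nu\eta^{(\nu-1)/2}e^{-\eta/2}$. For $\beta\in\{0,1\}$, the substitution $\eta=u+s$ gives
\[
E\big[\lambda\,(1-s/\eta)_+^{\nu/2-1+\beta}\mid Y,H_0\big]
=e^{-s/2}\cdot C_\nu\int_0^\infty u^{\nu/2-1+\beta}\,\frac{\omega(u+s)}{(u+s)^\beta}\,e^{-u/2}\,du .
\]
If $s$ is replaced by $0$ inside the integral, the factor after $e^{-s/2}$ becomes $E[\lambda\mid Y,H_0]$ for both values of $\beta$. Now $\omega(u)$ is increasing and $\omega(u)/u$ is decreasing. Hence the left side is at least $e^{-s/2}E[\lambda\mid Y,H_0]$ for $\beta=0$, and at most this quantity for $\beta=1$. Finally, $Y$ is independent of $\lambda$, so
\[
E\big[e^{-s/2}\lambda\big]=\Lambda\,Ee^{-\|Y\|^2/(2\tau)}=\Lambda\det(I+M/\tau)^{-1/2}=\Lambda/h_M(\tau).
\]
This proves \eqref{eq:sandwich}.

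\emph{Step 4: conclusion.} Inequality \eqref{eq:lower} follows from \eqref{eq:cdf} and the left half of \eqref{eq:sandwich}. For \eqref{eq:upper}, use \eqref{eq:dens}, the right half of \eqref{eq:sandwich} and the fact that $h_M$ is nonincreasing:
\[
P(D\ge\tau)\ge\Lambda\int_\tau^\infty\frac{g_\nu(u)}{h_M(u)}\,du\ge\frac{\Lambda\,P(\xi\ge\tau)}{h_M(\tau)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Eventually $2K_j<T_j$. The vectors $T_j^{-1/2}(\phi_\ell(t/T_j))_{t\le T_j}$, $\ell\le K_j$, are then orthonormal and orthogonal to the constant vector. We may therefore replace $Y_{jt}-\bar Y_j$ by $u_{jt}$ in $\hat z_{j,\ell}$.

By summation by parts and Assumption \ref{as:fclt}, the $\zeta_j$ and any fixed number of the $\Omega_j^{-1/2}\hat z_{j,\ell}$ converge jointly to $\mathbb B_j(1)$ and $\int_0^1\phi_\ell\,d\mathbb B_j$. These limits are independent standard normal vectors because $1,\phi_1,\phi_2,\dots$ are orthonormal. It remains to show that $\hat\Omega_j\to^P\Omega_j$ when $K_j\to\infty$. By considering linear combinations we may take $u_{jt}$ scalar, and we drop the index $j$.

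For the mean, write
\[
E\hat z_\ell^2=\sum_{|h|<T}\Gamma(h)\,\varrho_\ell(h),\qquad
\varrho_\ell(h)=\frac1T\sum_{t=1}^{T-|h|}\phi_\ell\Big(\frac tT\Big)\phi_\ell\Big(\frac{t+|h|}T\Big).
\]
The Cauchy--Schwarz inequality gives $|\varrho_\ell(h)|\le1$. Since $|\phi_\ell|\le\sqrt2$ and $|\phi_\ell'|\le2\sqrt2\,\pi K$ for $\ell\le K$, we also have $|\varrho_\ell(h)-1|\le(2+4\pi K)|h|/T$. Dominated convergence yields $E\hat\Omega\to\Omega$.

For the variance, write $K\hat\Omega=u'\mathsf Pu$, where $u=(u_1,\dots,u_T)'$ and $\mathsf P$ is an orthogonal projection of rank $K$ with entries bounded by $2K/T$. The covariance matrix $\Sigma$ of $u$ has operator norm at most $\sum_h|\Gamma(h)|$. Thus
\[
\operatorname{Var}(u'\mathsf Pu)=2\operatorname{tr}(\mathsf P\Sigma\mathsf P\Sigma)+\sum_{t,s,t',s'}\mathsf P_{ts}\mathsf P_{t's'}\operatorname{cum}(u_t,u_s,u_{t'},u_{s'})=O(K)+O(K^2/T).
\]
Hence $\operatorname{Var}(\hat\Omega)=O(1/K+1/T)\to0$.
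\end{proof}

\end{document}
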